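\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Con}{\mathcal{C}}

\begin{document}
\title{A Short Proof for Firefighting in the Half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A fire spreads at unit speed in the $L_1$ metric. It is to be kept out of
the lower half-plane by a barrier along the $x$-axis, which is built in real
time and may carry vertical walls that delay the fire. Kim, Klein, K\"ubel,
Langetepe and Schwarzwald proved that the building speed must exceed $1.66$,
and that $1.8772$ is enough. We give a short proof of both bounds. The first
follows, with $7/4$ in place of $1.66$, from a single three-term recurrence.
For the second, walls of height $14\cdot4^n$ at the points $5\cdot(-4)^n$ need
only speed $107/57<1.8772$. In a separate supplement, one more
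inequality shows that the optimal speed is $1.877115\ldots$
\keywords{firefighting, delaying barrier, linear recurrence}
\end{abstract}

\section{Introduction and problem statement}

Bressan~\cite{Bressan} asked how fast one must build barriers in order to
enclose a fire that expands at unit speed in the plane. Every speed above~$2$
will do, and he conjectured that no smaller speed does. The obstacle to a
proof is the possible use of \emph{delaying} barriers, which enclose nothing
but force the fire to make a detour.

Kim, Klein, K\"ubel, Langetepe and Schwarzwald~\cite{Kim} found a setting in
which such barriers pay off. Distances are measured in the $L_1$ metric, the
whole $x$-axis must be turned into a barrier, and vertical walls may be
erected on it. The axis alone requires speed~$2$. Their main theorem says
that, with walls, \emph{speed $v>1.66$ is necessary and speed $v=1.8772$ is
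sufficient}.

Their lower bound starts with an exchange argument that rebuilds the barriers
until the wall heights at least double. It then distinguishes three positions
of the fire, follows two of them to a second point in time, and compares with
an extremal configuration. Their upper bound optimizes two parameters of an
interlacing pattern and fits special initial values to it.

We prove the theorem without these steps. Let the \emph{gain} of a wall be its
height minus the total height of the walls between it and the origin. We look
only at the walls whose gain sets a new record, at the moment when the fire
reaches their top. These walls are forced to alternate between left and right,
and their gains obey a recurrence that has no increasing positive solution if
$v<7/4$. For the upper bound, all walls are scaled copies of the first one,
and the verification is a table with four columns.

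\subsection{Related work}

The model is that of~\cite{Kim}, and so is the idea of inspecting the times at
which the fire reaches the top of a wall. The design behind the upper bound
also comes from there: geometrically growing walls alternate between the two
sides, so that one side pauses while the other burns fastest. Our part of the
upper bound is the choice of numbers and the shorter verification.
Recurrences like the one in Lemma~\ref{lem:rec} are familiar from searching on
a line, see~\cite{BCR,BN}, and that lemma is folklore.

For Bressan's original problem, the lower bound has recently been raised to
$1.5$ by Schmidt~\cite{Schmidt} and to $1.626\ldots$ by Bressan and
Talamini~\cite{BT}. For the present problem, \cite{Schmidt} still quotes the
bounds of~\cite{Kim}, and we know of no other proof of them.
No result from these papers is used below.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:pre} contains
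two small lemmas. The two halves of the theorem are proved in
Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:gap}, which is
not needed for that proof, determines the optimal speed.

\section{Model}\label{sec:model}

A \emph{barrier system} consists of the $x$-axis and, on each side of the
origin, a finite or infinite sequence of \emph{walls}, numbered outwards.
A wall is a vertical segment standing on the axis. A point is \emph{consumed}
by time $t$ if it can be reached from the origin by a path in the upper
half-plane that has $L_1$ length at most $t$ and crosses no wall.

The piece $[-s,s]$ of the axis is a free head-start, where $s>0$ is arbitrary.
Let $\Con(t)$ be the length of all other barrier pieces consumed by time $t$.
Each piece has to be in place when the fire arrives, so the system
\emph{contains the fire with speed $v$} if
\[
  \Con(t)\le vt\qquad\text{for all }t\ge0 .
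\]
We write $K^l(t)$ and $K^r(t)$ for the lengths consumed on the left and on the
right, head-start included. Thus $K^l(t)+K^r(t)\le\Con(t)+2s$.

\section{Prerequisites}\label{sec:pre}

Fix a system in which $\Con(t)$ is always finite. Consider one side, and let
$K$ be its consumption. Take a point at height $y$ and at distance $x$ from
the $y$-axis. Let $m$ be the supremum of the heights of the walls strictly
between the point and the $y$-axis, or $0$ if there are none. The fire arrives
at time
\begin{equation}\label{eq:arrival}
  x+m+|y-m| ,
\end{equation}
since every path has to climb to height $m$, and one can go up to that height,
across, and then vertically to the point.

By~\eqref{eq:arrival}, walls that are no higher than an earlier wall on their
side can be deleted without changing any arrival time. So we assume that the
walls have distances $0<x_1<x_2<\cdots$ and heights $0<h_1<h_2<\cdots$. Put
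$h_0=0$. The fire reaches the top and the foot of wall $i$ at the times
\[
  t_i=x_i+h_i\qquad\text{and}\qquad f_i=x_i+2h_{i-1}.
\]
If there are infinitely many walls, then $f_{i+1}>t_i\to\infty$, as otherwise
an infinite length would be consumed by time $2\sup t_i$.

Let $p_i=h_1+\dots+h_{i-1}$, and let $g_i=h_i-p_i$ be the \emph{gain} of
wall $i$. With $g_0=0$,
\begin{equation}\label{eq:order}
  t_i-f_i=h_i-2h_{i-1}=g_i-g_{i-1}.
\end{equation}

\begin{lemma}\label{lem:side}
{\upshape(a)} If $f_i\le t\le t_i$, then $K(t)\ge t+p_i$.

\noindent{\upshape(b)} At every time $t$, either $K(t)\ge t$, or
$K(t)\ge t-g_i$ for some $i$ with $t_i<t$.
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:arrival}, the fire has consumed the axis up to $x_i$, all
earlier walls, and wall $i$ from its foot up to height $t-x_i$.

(b) If no foot has been reached, then $K(t)=t$. Otherwise let $i$ be the last
index with $f_i\le t$. If $t\le t_i$, use~(a). If $t>t_i$, then walls
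$1,\dots,i$ are consumed. So is the axis up to $t-2h_i$, because the next
wall, if there is one, has $x_{i+1}=f_{i+1}-2h_i>t-2h_i$. Hence
$K(t)\ge p_i+h_i+t-2h_i=t-g_i$. \qed
\end{proof}

\begin{lemma}\label{lem:rec}
Let $a,b>0$. If an increasing sequence of positive numbers satisfies
$y_k\ge ay_{k-1}+by_{k+1}$ for all large $k$, then $4ab\le1$.
\end{lemma}

\begin{proof}
The AM--GM inequality gives $y_k^2\ge4ab\,y_{k-1}y_{k+1}$, that is,
$y_{k+1}/y_k\le(4ab)^{-1}\,y_k/y_{k-1}$. If $4ab>1$, these ratios would tend
to $0$, but they are at least~$1$. \qed
\end{proof}

\section{A lower bound of $v\ge7/4$}\label{sec:lower}

Suppose that a system contains the fire with speed $v<2$, and fix any $\eps$
with $0<\eps<2-v$. For all large $t$,
\begin{equation}\label{eq:budget}
  K^l(t)+K^r(t)\le(2-\eps)\,t .
\end{equation}
By Lemma~\ref{lem:side}(b), the gains are therefore not bounded above.

List the walls of both sides in the order in which their tops are reached,
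breaking ties arbitrarily. Call a wall a \emph{record} if its gain exceeds all
earlier gains in the list. There are infinitely many records. Their gains are
positive, since that of the first wall is. Let $H_k,T_k,F_k,P_k,G_k$ denote
the values $h,t,f,p,g$ of the $k$-th record. Then $G_k\le H_k\le T_k$, and
$F_k<T_k$ by~\eqref{eq:order}. From now on, $k$ is large.

Consider the time $T_{k+1}$. By Lemma~\ref{lem:side}(a), the consumption on
the side of record $k+1$ is at least $T_{k+1}+P_{k+1}$. Every wall whose top
was reached earlier has gain at most $G_k$. So, by Lemma~\ref{lem:side}(b),
the consumption on the other side is at least $T_{k+1}-G_k$.
Now~\eqref{eq:budget} gives
\begin{equation}\label{eq:key}
  G_k\ge P_{k+1}+\eps T_{k+1}.
\end{equation}
In particular $H_k>P_{k+1}$, so record $k$ is not on the same side as record
$k+1$. Thus the records alternate between the sides. Record $k-1$ is then one
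of the walls counted in $P_{k+1}$, so $P_{k+1}\ge H_{k-1}\ge G_{k-1}$,
and~\eqref{eq:key} implies
\[
  G_k\ge G_{k-1}+\eps G_{k+1}.
\]
Lemma~\ref{lem:rec} yields $\eps\le1/4$. As $\eps<2-v$ was arbitrary, we have
proved the following.

\begin{theorem}\label{thm:lower}
No barrier system contains the fire with speed $v<7/4$. In particular,
$v>1.66$ is necessary.
\end{theorem}

\section{An upper bound of $v=107/57$}\label{sec:upper}

Choose the unit of length so that $s=5$. For $n=0,1,2,\dots$, place
\[
  \text{a wall $W_n$ of height $14\cdot4^n$ at the point $5\cdot(-4)^n$.}
\]
Measure lengths and times in units of $4^n$. The top of $W_n$ is reached at
time $19$. The next wall on its side is $W_{n+2}$, at distance $80$ and of
height $224$. By~\eqref{eq:arrival}, the following pieces are consumed at unit
rate:
\begin{itemize}
\item the axis between the two walls, during $[33,108]$;
\item the part of $W_{n+2}$ below height $14$, during $[94,108]$;
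\item the part of $W_{n+2}$ above height $14$, during $[94,304]$.
\end{itemize}
So on this side the rates of consumption between the times $19$, $33$, $94$,
$108$, $304$ are $0$, $1$, $3$, $1$. For $n\ge1$, the other side has the same
pattern with all times divided by $4$. During the \emph{cycle} $[19,76]$, from
the top of $W_n$ to the top of $W_{n+1}$, we obtain:
\[
\renewcommand{\arraystretch}{1.15}\setlength{\arraycolsep}{4pt}
\begin{array}{l|cccc}
\text{time interval} & [19,\,23.5] & [23.5,\,27] & [27,\,33] & [33,\,76]\\
\hline
\text{rate on the side of }W_n & 0 & 0 & 0 & 1\\
\text{rate on the other side} & 1 & 3 & 1 & 1\\
\hline
\text{consumed since time }19 & 4.5 & 15 & 21 & 107\\
\text{elapsed since time }19 & 4.5 & 8 & 14 & 57
\end{array}
\]
The last two rows refer to the end of each interval, and their quotient is
always at most $107/57$. Consumption is linear within each interval. Hence
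every initial part of a cycle has average rate at most $107/57$. This also
holds for $n=0$, where the only change is that the rate $3$ becomes $1$.

The cycles $[19\cdot4^n,19\cdot4^{n+1}]$ cover all times $t\ge19$. For
$t\le19$ we have $\Con(t)=2\max\{t-5,0\}\le\frac{28}{19}t$. Adding up gives
$\Con(t)\le\frac{107}{57}t$ for all $t$.

\begin{theorem}\label{thm:upper}
For every head-start $s>0$, some barrier system contains the fire with speed
$107/57=1.87719\ldots$ In particular, $v=1.8772$ is sufficient.
\end{theorem}

This completes the proof of the main theorem of~\cite{Kim}.

\section{Closing the gap}\label{sec:gap}

Section~\ref{sec:lower} used only the tops of the records. Using their feet as
well gives the exact answer. For $0<\eps<1$ put
\[
  \lambda=\frac1{1-\eps},\qquad c=2(\lambda-\eps),
\]
and note that $\lambda\eps=\lambda-1$. The product $4\eps c$ increases with
$\eps$, and it equals $1$ at $\eps^*=0.122884\ldots$

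\subsection{The lower bound}

We continue in the setting of Section~\ref{sec:lower}, with $k$ large. Put
$S_k=P_k+P_{k+1}$, so that~\eqref{eq:key} reads $H_k\ge S_k+\eps T_{k+1}$.
The difference $S_{k+1}-S_k=P_{k+2}-P_k$ is the total height of the walls on
one side from record $k$ up to, but excluding, record $k+2$. It is at least
$H_k$, whence
\begin{equation}\label{eq:S}
  S_{k+1}\ge2S_k+\eps T_{k+1}.
\end{equation}
For the same reason, the wall just before record $k+1$ on its side has height
at most $S_k-S_{k-1}$. Since
$H_{k+1}\ge S_{k+1}+\eps T_{k+2}\ge2S_k+\eps T_{k+1}+\eps T_{k+2}$, we get
\begin{equation}\label{eq:F}
\begin{aligned}
  F_{k+1}&\le T_{k+1}-H_{k+1}+2(S_k-S_{k-1})\\
         &\le(1-\eps)T_{k+1}-\eps T_{k+2}-2S_{k-1}.
\end{aligned}
\end{equation}

Now consider the time $F=F_{k+1}$. By Lemma~\ref{lem:side}(a), the consumption
on the side of record $k+1$ is at least $F+P_{k+1}$. If $F\le T_k$, then by
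Lemma~\ref{lem:side}(b) that on the other side is at least
$F-G_{k-1}\ge F-P_{k+1}$, contradicting~\eqref{eq:budget}. So $F>T_k$. The
other side carries record $k$, so its consumption is at least $T_k+P_k$.
Thus~\eqref{eq:budget} gives $F\ge\lambda(T_k+S_k)$, and with~\eqref{eq:F},
\begin{equation}\label{eq:T}
  \eps T_{k+2}-(1-\eps)T_{k+1}+\lambda T_k+\lambda S_k+2S_{k-1}\le0 .
\end{equation}

Fix a large $k_0$, and define $Y_{k_0}=0$ and $Y_k=2Y_{k-1}+T_k$ for $k>k_0$.
This sequence increases to infinity, and $S_k\ge\eps Y_k$ by~\eqref{eq:S} and
induction. Substituting this bound and $T_k=Y_k-2Y_{k-1}$ into~\eqref{eq:T}
gives
\[
  \eps Y_{k+2}-Y_{k+1}+cY_k\;\le\;\eps Y_{k+1}-Y_k+cY_{k-1}.
\]
So the right-hand side is bounded above as $k\to\infty$. For every positive
$a<c$ it follows that $Y_k\ge aY_{k-1}+\eps Y_{k+1}$ for all large $k$. By
Lemma~\ref{lem:rec}, $4\eps c\le1$, that is, $\eps\le\eps^*$. Hence
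$v\ge2-\eps^*$.

\subsection{The upper bound}

The matching speed is the one reached by the optimized construction
of~\cite[Section~5.1]{Kim}. We verify it in the form of
Section~\ref{sec:upper}. Let $\eps=\eps^*$ and
\[
  \beta=\frac1{2\eps}\approx4.069,\qquad
  L=\beta+\frac{2(\lambda-1)}{\beta},\qquad
  \alpha=\frac{L}{\beta-1}-1\approx0.348 .
\]
Then $\eps\beta^2-\beta+c=0$, which is equivalent to $\eps L=1-2/\beta$.
Scale so that $s=\alpha$, and place walls of height $\beta^n$ at the points
$\alpha(-\beta)^n$, $n\ge0$.

In units of $\beta^n$, cycle $n\ge1$ starts at time $\alpha+1$ and has length
$L$. The foot of wall $n+1$ is reached
$\alpha\beta+2/\beta-(\alpha+1)=2\lambda/\beta$ units after the start. As
before, the total rates are $1,3,1,2$, now between the elapsed times
\[
  0<\frac{2\lambda-1}{\beta}<\frac{2\lambda}{\beta}<1<L .
\]
The average rate since the start of the cycle is largest at the end of the
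second or of the fourth interval. There it equals $1+1/\lambda=2-\eps$ and
$2-(1-2/\beta)/L=2-\eps$, respectively. In cycle $0$ the rate $3$ again becomes
$1$, and before that cycle $\Con(t)/t\le2/(\alpha+1)<3/2$.

\begin{theorem}
For every head-start $s>0$, the fire can be contained with speed $v$ if and
only if $v\ge2-\eps^*=1.877115\ldots$
\end{theorem}

\section{Conclusion}

Passing to the walls of record gain exposes, in any system of speed below $2$,
the structure that the construction of~\cite{Kim} has by design: the walls
alternate between the sides, and each is more than twice as high as its
predecessor on its side. This makes the lower bound short, and it shows that
their optimized construction is best possible. All our arguments rest on
formula~\eqref{eq:arrival}. They do not cover slanted or detached barriers, or
the Euclidean metric.

\end{document}
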